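\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{A converse theorem for congruences between $q$-series and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y$ be an arbitrary $q$-series whose coefficients are integers of polynomial growth. Suppose that, for a positive proportion of primes $\ell$, it is congruent modulo $\ell$ to a modular form of fixed level and character and of weight $k_{\ell}\equiv w\pmod{\ell-1}$. We prove that if $k_{\ell}=e^{o(\ell)}$, then the Hecke translates of $y$ span a space of finite dimension, and that all Hecke eigenvalues on this space are Tate twists of those of classical modular forms. The bound on the weights is optimal: for every $\eta>0$, weights of size $e^{\eta\ell}$ allow uncountably many counterexamples. If $k_{\ell}\leq c\ell^2$ with $c<1$, we prove that $y$ is a quasimodular form.
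\end{abstract}
\keywords{Ramanujan-type congruences, Modular forms modulo $\ell$, Quasimodular forms, Hecke operators, Converse theorems}
\subjclass[2020]{11F33, 11F25, 11F80}
\maketitle

\section{Introduction}
A standard route to a Ramanujan-type congruence is to show that some $q$-series, which is not a holomorphic modular form, becomes one modulo a prime $\ell$. For the partition function the resulting form has weight $\ell-1$. This explains Ramanujan's congruences modulo $5$, $7$ and $11$, and Ahlgren and Boylan \cite{AB} used modular forms modulo $\ell$ to prove that there are no others of the same shape. Wang \cite{Wang} recently wrote down such forms of weight $\ell\pm1$ for eta-quotients and mock modular forms by means of Rankin-Cohen brackets. Behind these arguments lie the congruences
\begin{equation}\label{eq_E}
E_{\ell-1}\equiv 1,\qquad E_{\ell+1}\equiv E_2\pmod{\ell}.
\end{equation}
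They imply that a quasimodular form of weight $w$ is a modular form modulo every large prime $\ell$, of a weight $k_{\ell}\equiv w\pmod{\ell-1}$ that grows with $\ell$.

This paper is about the converse question: which $q$-series are modular forms modulo many primes? When the weights are bounded, linear algebra shows that the series is a modular form. A pigeonhole argument of this kind was used by Serre \cite[\S 4]{Se87} and by Khare and Wintenberger \cite[\S 10]{KW} to deduce modularity in characteristic zero from modularity modulo $\ell$. When the weights are unrestricted, the Chinese remainder theorem produces uncountably many series with no visible structure. We locate the transition between these two behaviors.

Fix a number field $K\subset\C$ with ring of integers $\OO$, integers $N\geq5$ and $w\geq2$, and a Dirichlet character $\varepsilon$ modulo $N$ with values in $K$. Write $\theta=q\,d/dq$, and let $a_m(y)$ be the coefficient of $q^m$ in $y$. A series in $K[[q]]$ has \emph{polynomial growth} if, for some $C$, all conjugates of $a_m(y)$ are $O(m^C)$. The Hecke operators of weight $w$ act on every $y=\sum_{n\geq1}a(n)q^n$ by
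\begin{equation}\label{eq_hecke}
a_m(T_ny)=\sum_{d\mid(m,n)}\varepsilon(d)d^{w-1}a(mn/d^2),
\end{equation}
and we denote by $V(y)$ the complex span of the series $T_ny$, $n\geq1$.

Let $\lambda$ be a prime of $K$. Its residue characteristic is always written $\ell$, and is assumed not to divide $6N$. We say that $y\in q\OO[[q]]$ is \emph{$\lambda$-modular of weight $k$} if $k\geq2$, $k\equiv w\pmod{\ell-1}$, and the reduction of $y$ modulo $\lambda$ is the $q$-expansion of a modular form over $\Fl$ of weight $k$, level $N$ and character $\varepsilon$. Throughout, $S$ is a set of primes of $K$ with distinct residue characteristics.

Our first result assumes no multiplicative property of the coefficients and no transformation law.

\begin{theorem}\label{thm_finite}
Let $y\in q\OO[[q]]$ have polynomial growth, and suppose that $y$ is $\lambda$-modular of weight $k_{\lambda}$ for every $\lambda\in S$. Put
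\[
\Theta(X):=\sum_{\substack{\lambda\in S\\ \ell\leq X,\ k_{\lambda}\leq X}}\log\ell,
\]
and assume that
\begin{equation}\label{eq_cond}
\lim_{X\to\infty}\frac{\Theta(X)}{\log X}=\infty.
\end{equation}
Then $V(y)$ has finite dimension.
\end{theorem}

Condition \eqref{eq_cond} holds if the primes $\ell$ have positive lower density and $k_{\lambda}=e^{o(\ell)}$. It cannot be replaced by $\Theta(X)\geq A\log X$, however large the constant $A$ is.

\begin{theorem}\label{thm_sharp}
Let $K=\Q$, $N=5$, $w=12$, and let $\varepsilon$ be the principal character. For every $\eta>0$, there are uncountably many $y\in q\Z[[q]]$ of polynomial growth such that $y$ is $\ell$-modular of weight at most $e^{\eta\ell}$ for all large $\ell$, and $V(y)$ has infinite dimension.
\end{theorem}

The third result identifies the eigenvalues. We call $S$ \emph{thick} if there is an $\alpha>1/2$ such that $\#\{\lambda\in S:\ell\leq x\}\geq x^{\alpha}$ for all large $x$. Recall that the filtration of a modular form over $\Fl$ is the least weight in which its $q$-expansion occurs.

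\begin{theorem}\label{thm_classical}
Under the assumptions of Theorem \ref{thm_finite}, suppose that $S$ is thick and $y\neq0$.
\begin{enumerate}
\item If $\sum b(n)q^n\in V(y)$ is an eigenvector of all the $T_n$, then there is an integer $j$ such that
\[
\sum_{(n,N)=1}n^{-j}b(n)q^n
\]
is a holomorphic modular form of weight $w-2j$ on a congruence subgroup.
\item For all but finitely many $\lambda\in S$, the filtration of $y$ modulo $\lambda$ differs from a multiple of $\ell^2-1$ by $O(\ell)$.
\item If there is a constant $c<1$ with $k_{\lambda}\leq c\ell^2$ for all $\lambda\in S$, then $y$ is a quasimodular form of weight $w$ on a congruence subgroup.
\end{enumerate}
\end{theorem}

We expect that $y$ is quasimodular in the whole range \eqref{eq_cond}, but we do not prove this. For weights between $\ell^2$ and $e^{o(\ell)}$, our argument determines the eigenvalues on $V(y)$ and does not exclude nontrivial Jordan blocks.

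Serre's recipe attaches a weight less than $\ell^2$ to every odd irreducible two-dimensional Galois representation over $\Fl$. Hence, in the special case of an Euler product, no assumption on the weights is needed.

\begin{corollary}\label{coro_galois}
For the primes $p\nmid N$, let $a_p\in\OO$ be numbers all of whose conjugates are $O(p^C)$. Let $S$ be thick. Suppose that for each $\lambda\in S$ there is an odd irreducible representation $\overline{\rho}_{\lambda}:\operatorname{Gal}(\overline{\Q}/\Q)\to\GL_2(\Fl)$, of conductor dividing $N$, such that for all $p\nmid N\ell$,
\[
\det\left(X-\overline{\rho}_{\lambda}(\operatorname{Frob}_p)\right)\equiv X^2-a_pX+\varepsilon(p)p^{w-1}\pmod{\lambda}.
\]
Then there are a newform $f$ and an integer $j$ with $a_p=p^ja_p(f)$ for all but finitely many $p$.
\end{corollary}

The compatible systems in \cite{KW} come with fixed Hodge-Tate weights, whereas nothing is assumed here about $\overline{\rho}_{\lambda}$ at $\ell$. Khare \cite{Kh} raised the problem of showing that compatible systems of residual representations are motivic, and treated the one-dimensional case.

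Theorem \ref{thm_finite} may be compared with the theorem of Hall \cite{Ha} and Ruzsa \cite{Ru} that an integer sequence of moderate growth which preserves congruences is a polynomial. We prove it with a determinant built from the symmetric matrix \eqref{eq_hecke}, in analogy with the use of Hankel determinants in classical rationality criteria. Comparisons between the size of a determinant and its prime factors have recently been applied to finite zeta values and Wieferich primes by Matsusaka \cite{Mat} and Bachmann \cite{Ba}, and to the ordinary primes of $\Delta$ in \cite{Ord}. For Theorem \ref{thm_classical}, we apply Theorem \ref{thm_finite} to the products of $E_4$ with derivatives of an eigenvector. The Hecke relations so obtained force a derivative of the eigenvector to have filtration $O(\ell)$. An auxiliary polynomial and the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} then finish the proof.

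Theorems \ref{thm_finite} and \ref{thm_classical} are proved in Section \ref{section_proof}. Section \ref{section_ex} contains the examples of Theorem \ref{thm_sharp} and the proof of Corollary \ref{coro_galois}.

\section{Proof of results}\label{section_proof}
We begin by listing the facts about modular forms modulo $\ell$ that we need; see \cite{Ka}, \cite[\S\S 2--4]{Gr} and \cite[\S\S 2, 3, 7]{Ed}. For each $\lambda$, fix a place of $\overline{\Q}$ above it, also denoted by $\lambda$. Let $\overline{M}_k$ be the space of modular forms of weight $k$ on $\Gamma_1(N)$ over $\Fl$, and put $I=[\SL_2(\Z):\Gamma_1(N)]$.
\begin{enumerate}
\item[(F1)] The $q$-expansion of a nonzero form in $\overline{M}_k$ vanishes to order at most $Ik$. For $k\geq2$, every form in $\overline{M}_k$ is the reduction of a $\lambda$-integral form in $M_k(\Gamma_1(N))$.
\item[(F2)] The reductions $A$ and $B$ of $E_{\ell-1}$ and $E_{\ell+1}$ have no common zero on $X_1(N)$. The zeros of $A$ are simple and are the supersingular points. Two nonzero forms with the same $q$-expansion differ by a power of $A$.
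\item[(F3)] The operator $\theta$ maps $\overline{M}_k$ to $\overline{M}_{k+\ell+1}$ and preserves characters. If the filtration of a form is not divisible by $\ell$, then $\theta$ increases it by exactly $\ell+1$.
\item[(F4)] Let $\Sigma_k$ be the space of forms of weight $k$ on the supersingular locus. Restriction $\overline{M}_k\to\Sigma_k$ has kernel $A\overline{M}_{k-\ell+1}$, is surjective for $k\geq\ell+1$, and commutes with the diamond operators and with $T_n$ for $\ell\nmid n$. Multiplication by $B$ is an isomorphism $\Sigma_k\to\Sigma_{k+\ell+1}$ commuting with the diamond operators, and $T_n(Bx)=nB\,T_nx$ for $\ell\nmid n$. The last identity is due to Robert; see \cite[Proposition 7.2]{Ed}.
\end{enumerate}
The letter $C$ denotes positive constants, independent of $\lambda$, which may change from line to line. We discard finitely many elements of $S$ whenever convenient.

\begin{proof}[Proof of Theorem \ref{thm_finite}]
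By \eqref{eq_hecke}, the infinite matrix
\[
\mathcal{M}=\big(a_m(T_ny)\big)_{n,m\geq1}
\]
is symmetric. Its entries lie in $\OO$, and all conjugates of the $(n,m)$ entry have absolute value at most $(2nm)^C$.

Suppose that $V(y)$ has infinite dimension. Let $n_1<n_2<\cdots$ be the indices of the rows of $\mathcal{M}$ that are not linear combinations of earlier rows. An integer $m$ is the order of vanishing of some element of $V(y)$ exactly when the $m$-th column is not a linear combination of earlier columns. By symmetry, the orders of the nonzero elements of $V(y)$ are therefore $n_1,n_2,\ldots$.

Fix $d\geq1$. Let $m_1<\cdots<m_d$ be the orders of the nonzero elements of the span of $T_{n_1}y,\ldots,T_{n_d}y$. They occur among the $n_i$, so $m_i\geq n_i\geq i$. The algebraic integer
\[
D=\det\big(a_{m_j}(T_{n_i}y)\big)_{1\leq i,j\leq d}
\]
is nonzero, and expanding the determinant gives
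\begin{equation}\label{eq_upper}
\log|\Nm_{K/\Q}D|\leq C\sum_{i=1}^d\log(2m_i),
\end{equation}
with $C$ independent of $d$.

Let $\lambda\in S$. Since $k_{\lambda}\equiv w\pmod{\ell-1}$ and $k_{\lambda},w\geq2$, the operator \eqref{eq_hecke} reduces to the Hecke operator of weight $k_{\lambda}$. Thus every $T_ny$ reduces to an element of $\overline{M}_{k_{\lambda}}$. By (F1), the rank of our $d$ rows modulo $\lambda$ is unchanged if we keep only the columns with $m\leq Ik_{\lambda}$. In characteristic zero, this truncated matrix has rank $\#\{i:m_i\leq Ik_{\lambda}\}$, and reduction cannot increase the rank. Consequently
\[
\operatorname{ord}_{\lambda}D\geq\#\{i:m_i>Ik_{\lambda}\}.
\]
Summing over $\lambda$ and using \eqref{eq_upper}, we obtain
\[
\sum_{i=1}^d\left(\Theta\left(\frac{m_i}{2I}\right)-C\log(2m_i)\right)\leq0.
\]
By \eqref{eq_cond}, the summand tends to $+\infty$ with $m_i$. As the $m_i$ are distinct positive integers, this is impossible for large $d$.
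\end{proof}

We next treat weights of size $O(\ell)$. The series $E_2,E_4,E_6$ are algebraically independent over $\C$ \cite{Mah}. Let $\A$ be the algebraic closure of $\C(E_2,E_4,E_6)$ in the field of Puiseux series in $q$. The derivations
\[
\delta=\frac{\partial}{\partial E_2},\qquad
H=2E_2\frac{\partial}{\partial E_2}+4E_4\frac{\partial}{\partial E_4}+6E_6\frac{\partial}{\partial E_6}
\]
extend uniquely to $\A$, and $[H,\delta]=-2\delta$. A modular form $f$ of weight $k$ on a congruence subgroup satisfies a homogeneous equation over $\C[E_4,E_6]$. Hence $f\in\A$, $\delta f=0$ and $Hf=kf$.

For rational $a>0$ and $b$, let $\sigma$ be the substitution $\tau\mapsto a\tau+b$, acting on Puiseux series in $q=e^{2\pi i\tau}$. Since $\sigma E_4$, $\sigma E_6$ and $a\,\sigma E_2-E_2$ are modular forms, $\sigma$ preserves $\A$. Moreover $\delta\sigma=a^{-1}\sigma\delta$, because this holds on $E_2,E_4,E_6$. In particular $\delta$ commutes with translations, so it takes Laurent series in $q$ to Laurent series in $q$. The usual operators $U_p$ and $V_p$ are linear combinations of such substitutions, and we get
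\begin{equation}\label{eq_comm}
\delta U_p=pU_p\delta,\qquad \delta V_p=p^{-1}V_p\delta.
\end{equation}
It follows that $\theta^e\delta^e$ commutes with $U_p$ and $V_p$ for every $e\geq0$.

\begin{lemma}\label{lemma_den}
Let $G\in K[[q]]\cap\A$, and suppose that $\theta^eG$ has bounded denominators for some $e\geq0$. Then $G$ has bounded denominators.
\end{lemma}
\begin{proof}
An algebraic relation for $G$ over $\C[E_2,E_4,E_6]$ is a solution of a linear system defined over $K$. Thus $G$ is a root of a polynomial over $\OO[[q]]$, with leading coefficient $P\neq0$, say, and $PG$ is integral over $\OO[[q]]$. At any finite place of $K$, the series $G$ converges on the open unit disc. For $0<\rho<1$, the Gauss norm $|\cdot|_{\rho}$ is multiplicative and is at most $1$ on $\OO[[q]]$. Hence $|P|_{\rho}|G|_{\rho}\leq1$. Letting $\rho\to1$, we find $\beta G\in\OO[[q]]$ for every coefficient $\beta$ of $P$.
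\end{proof}

\begin{proposition}\label{prop_linear}
Let $S$ be thick. Let $y\in q\OO[[q]]$ have polynomial growth and be $\lambda$-modular of weight $O(\ell)$ for all $\lambda\in S$. Then $y$ is a quasimodular form of weight $w$ on a congruence subgroup, and $\theta^e\delta^ey\in V(y)$ for every $e\geq0$.
\end{proposition}
\begin{proof}
First we show that $y\in\A$. For a large integer $L$, consider the $\binom{L+3}{3}$ monomials of degree $L$ in
\[
E_2^{6w},\qquad E_4^{3w},\qquad E_6^{2w},\qquad y^{12}.
\]
The conjugates of their $m$-th coefficients are bounded by $(m+2)^{CL}$. By Siegel's lemma, some nontrivial linear combination $\Phi$ of these monomials, with rational integer coefficients bounded by $L^{CL}$, vanishes to order at least $L^3/C$. Suppose that $\Phi\neq0$, and let $\beta q^m$ be its first nonzero term. Then
\[
\log|\Nm_{K/\Q}\beta|\leq CL\log m.
\]
By \eqref{eq_E}, each monomial reduces modulo $\lambda$ to a form of weight $O(L\ell)$, and all these weights are congruent to $12wL$ modulo $\ell-1$. So $\Phi$ reduces to a single form of weight $O(L\ell)$. By (F1), $\lambda$ divides $\beta$ whenever $\ell\leq m/(CL)$. Since $S$ is thick, we obtain $(m/L)^{\alpha}\ll L\log m$. This is incompatible with $m\geq L^3/C$ for large $L$, because $\alpha>1/2$. Hence $\Phi=0$.

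As $E_2,E_4,E_6$ are algebraically independent, this relation involves $y$, and so $y\in\A$. It is homogeneous if $y$ is given weight $w$. Applying $H$ to a homogeneous relation of least degree in $y$, and using Euler's identity, we get $Hy=wy$. The field $K(E_2,E_4,E_6,y)$ is stable under $\delta$, so $\delta^ey\in K((q))$ for all $e$.

Next we show that $\delta$ acts nilpotently on $y$. By Theorem \ref{thm_finite}, the space $V=V(y)\subset\A$ has finite dimension. Let $\mathbb{T}$ be the $\C$-algebra generated by the operators \eqref{eq_hecke}, and let $\mathfrak{a}$ be the annihilator of $y$, so that $\dim\mathbb{T}/\mathfrak{a}=\dim V$. For $e\geq1$ and $v\in V$, the Laurent series $z=\theta^e\delta^ev$ is killed by $\mathfrak{a}$, by \eqref{eq_comm}. It has no constant term. It also has no pole: for $p\nmid N$, the ideal $\mathfrak{a}$ contains a nonzero polynomial in $T_p$, while $T_p$ multiplies the order of a pole by $p$. A series $z\in q\C[[q]]$ killed by $\mathfrak{a}$ is determined by the linear form $T\mapsto a_1(Tz)$ on $\mathbb{T}/\mathfrak{a}$. The space of such series thus has dimension at most $\dim V$, and equals $V$. This proves that
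\begin{equation}\label{eq_stable}
\theta^e\delta^eV\subset V.
\end{equation}

Suppose that $\theta^e\delta^eV\neq0$. This space is stable under $\mathbb{T}$, so it contains an eigenvector $u=\sum b(n)q^n$ with $b(1)=1$, and $\sum n^{-e}b(n)q^n\in\A$. After enlarging $K$, we may assume that $u$ is a $K$-linear combination of the $T_ny$. Then the conjugates of $b(n)$ are $O(n^{C_0})$, where $C_0$ depends only on $y$. By Lemma \ref{lemma_den}, the numbers $b(p)/p^e$ have bounded denominators. If $e>C_0$, it follows that $b(p)=0$ for all large $p$. But $u$ reduces to a normalized eigenform modulo some $\lambda$. Applying the Chebotarev density theorem to the associated Galois representation \cite[Th\'eor\`eme 6.7]{DS}, we find infinitely many $p$ with $b(p)\equiv2\pmod{\lambda}$. This contradiction shows that $\delta^ey$ is constant for $e>C_0$, and hence zero for all large $e$.

We may now write
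\[
y=\sum_{i}G_iE_2^i,\qquad G_i=\frac{1}{i!}\sum_{e\geq0}\frac{(-E_2)^e}{e!}\,\delta^{e+i}y,
\]
where the sums are finite, $\delta G_i=0$ and $HG_i=(w-2i)G_i$. By \eqref{eq_stable} and Lemma \ref{lemma_den}, each $\delta^ey$ is a series in $K[[q]]$ with polynomial growth and bounded denominators. The same is therefore true of each $G_i$.

Let $G=G_i\neq0$ and $\kappa=w-2i$. The field $\A$ has transcendence degree $3$ over $\C$, and the independent derivations $\delta$ and $H$ kill both $G^{12}/\Delta^{\kappa}$ and the modular invariant $j(\tau)$. So $G^{12}/\Delta^{\kappa}$ is algebraic over $\C(j(\tau))$, and hence over $K(j(\tau))$. It is holomorphic on the upper half-plane, and its orbit under $\SL_2(\Z)$ is finite. Its stabilizer acts on $G$, in weight $\kappa$, by twelfth roots of unity. Therefore $G$ is a modular form of weight $\kappa$ on a subgroup of finite index; it is holomorphic at the cusps by polynomial growth. The same argument applies to every Galois conjugate of $G$.

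For $\beta\in K$, the coefficientwise trace $\operatorname{Tr}_{K/\Q}(\beta G)$ is thus a modular form on a subgroup of finite index, and its coefficients are rational with bounded denominators. By \cite[Theorem 1.0.1]{CDT}, every such form is modular on a congruence subgroup. As $G$ is a $K$-linear combination of these traces, the proof is complete.
\end{proof}

To pass from large weights to weights of size $O(\ell)$, we need two lemmas in characteristic $\ell$. The first is a variant of the well-known fact that every system of eigenvalues is a twist of one of small weight; compare \cite[Theorem 3.4]{Ed}. We keep track of the size of the twist.

\begin{lemma}\label{lemma_twist}
Let $z$ be a nonzero modular form over $\Fl$ of level $N$, character $\varepsilon$ and filtration $W$. There exist a system $(b_n)_{\ell\nmid n}$ of eigenvalues of the $T_n$ on the Hecke module generated by $z$, an integer $i$, and a form $g\in\overline{M}_k$ with $2\leq k\leq2\ell+2$, such that
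\[
b_n=n^ia_n(g)\quad(\ell\nmid n),\qquad k+2i\equiv W\pmod{\ell-1},\qquad 0\leq W-i(\ell+1)\leq3(\ell+1).
\]
\end{lemma}
\begin{proof}
If $W\leq2\ell+2$, take $i=0$, any system $(b_n)$ occurring in the Hecke module of $z$, and $k=W$, or $k=W+\ell-1$ when $W<2$. Otherwise, write $W=k+i(\ell+1)$ with $\ell+2\leq k\leq2\ell+2$. The Hecke module of $z$ has nonzero image in $\Sigma_W$, and we take a system $(b_n)$ occurring in this image. By (F4), the system $(n^{-i}b_n)$ occurs in $\Sigma_k$, and therefore in $\overline{M}_k$, with character $\varepsilon$.

In both cases, choose $g\in\overline{M}_k$ with character $\varepsilon$ and eigenvalues $n^{-i}b_n$ which is also an eigenvector of $T_{\ell}$. If $a_1(g)\neq0$, we normalize $g$ and are done. If $a_1(g)=0$, then the $q$-expansion of $g$ is constant. Hence $\ell-1$ divides $k$, the character is trivial, and
\[
n^{1-i}b_n=\sum_{d\mid n,\ (d,N)=1}\frac{n}{d}\qquad(\ell\nmid n).
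\]
The right side is congruent to the $n$-th coefficient of $-\frac{1}{24}\sum_{t\mid N}\mu(t)E_{\ell+1}(t\tau)$. We replace $g$ by this form and $(k,i)$ by $(\ell+1,i-1)$.
\end{proof}

A quasimodular form of weight $W$ on $\Gamma_1(N)$ is a polynomial $F=\sum_eF_eE_2^e$ with $F_e\in M_{W-2e}(\Gamma_1(N))$; see \cite[\S 5]{Za}. We call $F$ \emph{$\lambda$-integral} if all the $F_e$ have $\lambda$-integral $q$-expansions, or equivalently if all the $\delta^eF/e!$ do. For $g\in M_k(\Gamma_1(N))$ and $0\leq e\leq n$, one has
\begin{equation}\label{eq_lower}
\frac{\delta^e\theta^ng}{e!}=\frac{1}{12^e}\binom{n}{e}(k+n-1)(k+n-2)\cdots(k+n-e)\,\theta^{n-e}g.
\end{equation}
For a prime $r\equiv1\pmod N$, the operator $T_r=U_r+r^{W-1}V_r$ preserves the quasimodular forms of weight $W$. By \eqref{eq_comm}, we have $\delta T_r=rT_r\delta$, where each $T_r$ is taken in the weight of its argument. In particular, $T_r$ preserves $\lambda$-integrality.

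By \eqref{eq_E}, the $q$-expansion of $F$ may vanish modulo $\lambda$ although those of the $F_e$ do not. The next lemma limits this phenomenon.

\begin{lemma}\label{lemma_mult}
Let $F$ be a $\lambda$-integral quasimodular form of weight $W<5(\ell+1)$ on $\Gamma_1(N)$. If the $q$-expansion of $\delta^eF$ vanishes modulo $\lambda$ for $0\leq e\leq4$, then it does so for every $e\geq0$.
\end{lemma}
\begin{proof}
Consider the polynomial $\overline{F}(X)=\sum_e\overline{F}_eX^e$, whose coefficients are modular forms over $\Fl$. The meromorphic form $B/A$ has weight $2$ and $q$-expansion $E_2$. Since $\ell\geq5$, the assumption says that $B/A$ is a root of $\overline{F}$ of multiplicity at least $5$. Write $\overline{F}=(AX-B)^5Q$. By (F2), the polynomial $AX-B$ is primitive over every local ring of $X_1(N)$. Gauss's lemma shows that the coefficients of $Q$ are holomorphic. Their weights are at most $W-5(\ell+1)<0$, so $Q=0$. Thus all the $\overline{F}_e$ vanish.
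\end{proof}

The following proposition is the main step toward Theorem \ref{thm_classical}.

\begin{proposition}\label{prop_key}
Let $u\neq0$ satisfy the assumptions of Theorem \ref{thm_finite}, and suppose that $u$ is an eigenvector of all the $T_n$. Then $\theta^5u$ is $\lambda$-modular of weight $O(\ell)$ for $\lambda\in S$, with $w$ replaced by $w+10$.
\end{proposition}
\begin{proof}
Put $v=\theta u=\sum b(n)q^n$, and note that $b(1)\neq0$. For $0\leq e\leq4$, the series $E_4\theta^ev$ is $\lambda$-modular of weight $k_{\lambda}+(e+1)(\ell+1)+4$, with $w$ replaced by $w+2e+6$. These weights still satisfy \eqref{eq_cond}. By Theorem \ref{thm_finite}, each space $V(E_4\theta^ev)$ has finite dimension. Hence there are finitely many primes $r\equiv1\pmod N$, and nonzero numbers $c_r\in\OO$, such that
\begin{equation}\label{eq_relation}
\sum_rc_rr^{4-e}\,T_r(E_4\theta^ev)=0\qquad(0\leq e\leq4),
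\end{equation}
where $T_r$ is taken in weight $w+2e+6$. For $J\geq1$, put
\[
\gamma_J=\sum_rc_rr^4\sum_{n=1}^{r}a_{r-n}(E_4)\,b(n)\left(\frac{r}{n}\right)^J.
\]
This is what the coefficient of $q$ in \eqref{eq_relation} would be for $e=-J$. As $J\to\infty$, the term with the largest $r$ and with $n=1$ dominates, and it is nonzero because $E_4$ has positive coefficients. We fix $J$ with $\gamma_J\neq0$.

Now let $\lambda\in S$ be such that $\ell\geq11$, $\ell$ exceeds all the primes $r$, and $\lambda\nmid b(1)\gamma_J$. We have $b(n)\equiv0\pmod{\lambda}$ whenever $\ell\mid n$. By Lemma \ref{lemma_twist} and (F1), there is a $\lambda$-integral $g\in M_k(\Gamma_1(N))$ with
\[
v\equiv\theta^ig\pmod{\lambda},\qquad 1\leq i\leq\ell-1,\qquad k\leq2\ell+2,\qquad k+2i\equiv w+2\pmod{\ell-1}.
\]
For $-i\leq e\leq4$, define the $\lambda$-integral quasimodular form
\[
R_e=\sum_rc_rr^{4-e}\,T_r(E_4\theta^{i+e}g),
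\]
of weight $k+2i+2e+4$. By \eqref{eq_lower} and $\delta T_r=rT_r\delta$, for $e>-i$ we have
\begin{equation}\label{eq_descent}
\delta R_e=\frac{(i+e)(k+i+e-1)}{12}\,R_{e-1}.
\end{equation}
By \eqref{eq_relation}, the $q$-expansions of $R_0,\ldots,R_4$ vanish modulo $\lambda$. The weight of $R_4$ is at most $4\ell+12<5(\ell+1)$. So Lemma \ref{lemma_mult} applies, and every $\delta^eR_4$ vanishes modulo $\lambda$.

We claim that
\begin{equation}\label{eq_depth}
\frac{\delta^e\theta^{i+4}g}{e!}\equiv0\pmod{\lambda}\qquad\text{for all }e>J+4.
\end{equation}
This is clear if $i\leq J$. If $i>J$, then \eqref{eq_descent} gives
\[
\delta^{J+4}R_4=12^{-J-4}\,\Pi\,R_{-J},\qquad \Pi=\prod_{n=i-J+1}^{i+4}n(k+n-1).
\]
The coefficient of $q$ in $R_{-J}$ is congruent to $\gamma_J$, which is nonzero modulo $\lambda$. Hence $\ell\mid\Pi$. Consider the constant in \eqref{eq_lower} for $n=i+4$. If $J+4<e<\ell$, it is an integer multiple of $\Pi/(12^ee!)$. If $e\geq\ell$, it contains a product of $\ell$ consecutive integers. This proves \eqref{eq_depth}.

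By \eqref{eq_depth}, the form $\theta^{i+4}g$ has degree at most $J+4$ in $E_2$ modulo $\lambda$. By \eqref{eq_E}, the series $\theta^5u\equiv\theta^{i+4}g$ therefore has filtration at most
\[
k+2i+8+(J+4)(\ell-1)=O(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_classical}]
By Theorem \ref{thm_finite}, there are only finitely many systems of eigenvalues on $V(y)$. We enlarge $K$ so that it contains them, and replace each $\lambda$ by a prime above it.

(1) An eigenvector $u$ is determined up to a scalar by its eigenvalues. After scaling, we may assume that it is an $\OO$-linear combination of the $T_ny$. It then satisfies the assumptions of Theorem \ref{thm_finite}. By Propositions \ref{prop_key} and \ref{prop_linear}, the series $Y=\theta^5u$ is quasimodular of weight $w+10$, and $\theta^e\delta^eY\in V(Y)=\C Y$ for all $e$. Let $e$ be maximal with $\theta^e\delta^eY\neq0$, and put $j=e-5$. Then
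\[
G:=\delta^eY=c_0+c_1\sum_{n\geq1}n^{-j}b(n)q^n,\qquad c_1\neq0,
\]
is quasimodular of weight $w-2j$, and $\delta G$ is constant. The series
\[
c_1\sum_{(n,N)=1}n^{-j}b(n)q^n=\sum_{t\mid N}\frac{\mu(t)}{t}\sum_{s\bmod t}G\left(\tau+\frac{s}{t}\right)
\]
is quasimodular as well. It is killed by $\delta$, since $\delta$ commutes with translations and $\sum_{t\mid N}\mu(t)=0$. Hence it is a modular form.

(2) Let $\ell$ be large, let $W$ be the filtration of $y$ modulo $\lambda$, and take $(b_n)$, $i$ and $g$ from Lemma \ref{lemma_twist}. The Hecke module of $y$ modulo $\lambda$ is a quotient of the reduction of the lattice $\sum_n\OO\,T_ny$. Thus $(b_n)$ is the reduction of one of the finitely many systems on $V(y)$ \cite[Lemme 6.11]{DS}. By (1), we have $b_n\equiv n^ja_n(f)$ for $(n,N\ell)=1$, where the pair $(j,f)$ belongs to a finite set independent of $\lambda$. Here $f=q+\cdots$ is a modular form of weight $\kappa\geq1$, supported on exponents prime to $N$.

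Let $g^{\circ}=\sum_{(n,N)=1}a_n(g)q^n$, a form of weight at most $2\ell+2$ and level $N^2$. Choose $s$ with $1\leq s\leq\ell-1$ and $s\equiv j+1-i\pmod{\ell-1}$. Then
\[
\theta g^{\circ}\equiv\theta^sf\pmod{\lambda}.
\]
We view both sides at a common level prime to $\ell$. The left side has filtration at most $3\ell+3$. The form $f$ has filtration $\kappa$, so for $s\leq\ell-\kappa$ the right side has filtration $\kappa+s(\ell+1)$, by (F3). Therefore $s\leq2$ or $s>\ell-\kappa$. In either case $i=t(\ell-1)+O(1)$ for some integer $t$, and Lemma \ref{lemma_twist} gives
\[
W=t(\ell^2-1)+O(\ell).
\]

(3) If $W\leq c\ell^2$ with $c<1$, then $t=0$ for all large $\ell$. So $y$ is $\lambda$-modular of weight $O(\ell)$, and Proposition \ref{prop_linear} applies.
\end{proof}

\section{Examples}\label{section_ex}
\subsection{Exponential weights}
The following construction shows that Theorem \ref{thm_finite} is optimal.

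\begin{proof}[Proof of Theorem \ref{thm_sharp}]
For each prime $\ell\geq7$, put $n_{\ell}=\lfloor e^{\eta\ell/2}\rfloor$. Let $k_{\ell}$ be the least integer with
\[
k_{\ell}\geq12n_{\ell}+4,\qquad k_{\ell}\equiv12\pmod{\ell-1}.
\]
Then $k_{\ell}\leq e^{\eta\ell}$ for large $\ell$. The space $S_{k_{\ell}}(\SL_2(\Z))$ has dimension at least $n_{\ell}$. By its integral echelon basis, the first $n_{\ell}$ coefficients of an integral form in this space can be prescribed arbitrarily.

We choose integers $a(1),a(2),\ldots$ one at a time. As soon as $a(1),\ldots,a(n_{\ell})$ are known, we fix an integral form $h_{\ell}\in S_{k_{\ell}}(\SL_2(\Z))$ that begins with these coefficients. At step $n$, let $P_n$ be the product of the primes $\ell\geq7$ with $n_{\ell}<n$, and choose $a(n)$ so that
\[
0\leq a(n)<2P_n,\qquad a(n)\equiv a_n(h_{\ell})\pmod{\ell}\quad\text{for all }\ell\mid P_n.
\]
There are exactly two choices. Every prime dividing $P_n$ is less than $(2/\eta)\log n$, so $P_n\leq4^{(2/\eta)\log n}$. Hence $y=\sum a(n)q^n$ has polynomial growth, and $y\equiv h_{\ell}\pmod{\ell}$ for every $\ell\geq7$.

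Make the smaller choice whenever $n$ is not a power of $2$. The remaining choices give uncountably many sequences $(a(2^m))_{m\geq0}$. If $V(y)$ has finite dimension, then the relations
\[
a(2^m)=a_1(T_{2^m}y),\qquad T_{2^{m+1}}=T_2T_{2^m}-2^{11}T_{2^{m-1}}
\]
show that this sequence satisfies a linear recurrence over $\Q$. Only countably many integer sequences do so.
\end{proof}

\subsection{Galois representations}
Finally, we specialize Theorem \ref{thm_classical} to Euler products.

\begin{proof}[Proof of Corollary \ref{coro_galois}]
Define $a(n)$ by
\[
\sum_{n\geq1}a(n)n^{-s}=\prod_{p\nmid N}\left(1-a_pp^{-s}+\varepsilon(p)p^{w-1-2s}\right)^{-1},
\]
and put $y=\sum n\,a(n)q^n$. This series has polynomial growth, and it is an eigenvector of the operators \eqref{eq_hecke} for the weight $w+2$ and the level $N^2$.

By Serre's modularity conjecture \cite{Se87}, proved by Khare and Wintenberger \cite{KW} together with Kisin \cite{Ki}, the representation $\overline{\rho}_{\lambda}$ arises from a newform of level dividing $N$ and of weight $k$ with $2\leq k\leq\ell^2-1$. Comparing determinants, we see that $k\equiv w\pmod{\ell-1}$ and that the character of this newform reduces to $\varepsilon$. Remove the terms whose exponents are not prime to $N$, and apply $\theta$. The result is congruent to $y$; at exponents divisible by $\ell$, both series vanish modulo $\lambda$. Thus $y$ is $\lambda$-modular of weight at most $\ell^2+\ell$, and \eqref{eq_cond} holds because $S$ is thick.

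By Theorem \ref{thm_classical}, there is an integer $j$ such that $F=\sum n^{-j}a(n)q^n$ is a modular form of weight $\kappa=w-2j$ on some $\Gamma_1(N_1)$, with $N\mid N_1$. For $p\nmid N_1$,
\[
U_pF+\varepsilon(p)p^{\kappa-1}V_pF=p^{-j}a_pF.
\]
The Hecke operator on $\Gamma_1(N_1)$ is $U_p+p^{\kappa-1}V_p\langle p\rangle$. It follows that $V_p(\langle p\rangle-\varepsilon(p))F$ has level $N_1$, and so it vanishes \cite[Theorem 4.6.4]{Mi}. Hence $F$ is an eigenform with eigenvalues $p^{-j}a_p$. These are not the eigenvalues of an Eisenstein series, since $\overline{\rho}_{\lambda}$ is irreducible. They are therefore the eigenvalues of a newform $f$.
\end{proof}

\end{document}
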